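\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hs}{\mathscr H}
\newcommand{\B}{\mathcal B_\lambda}
\newcommand{\pil}{d\pi_\lambda}
\newcommand{\rol}{d\rho_\lambda}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
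\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Superunitary Schr\"odinger and Fock models]{Superunitary Schr\"odinger and Fock models of the metaplectic Lie supergroup for arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every character $\lambda$ of the structure algebra of $JOSP(m|2n)$ gives a Schr\"odinger model and a Fock model of $\mf{spo}(2m|2n,2n)$. For $\lambda=-\frac12$, Claerebout proved that they integrate to superunitary representations in the sense of de Goursac and Michel, intertwined by a superunitary Segal-Bargmann transform. We determine all $\lambda$ for which this is true: every real $\lambda$ if $n\leq 1$, and exactly $\lambda\in-\frac12\N$ if $n\geq2$. Our main tool is a general criterion: a Harish-Chandra supermodule over a Lie supergroup with connected reductive even part integrates to a superunitary representation if and only if it has an invariant super-inner product. For the second minimal representation, $\lambda=1$, and $n\geq 2$, we construct a different Schr\"odinger model which is superunitary. We also show that the minimal representation of Barbier and Frahm is superunitary, contrary to what was expected.
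\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical setting}

The Lie algebra $\mf{sp}(2m,\R)$ is the Tits-Kantor-Koecher (TKK) algebra of the Jordan algebra of real symmetric matrices. Each character $\lambda$ of the structure algebra determines a simple lowest weight module. This module is unitarisable precisely when $-\lambda$ lies in the Wallach set $\{0,\frac12,\ldots,\frac{m-1}2\}\cup(\frac{m-1}2,\infty)$. It then has a Schr\"odinger model and a Fock model, connected by a unitary Segal-Bargmann transform \cite{VR,HKMO,Mo}. The value $\lambda=-\frac12$ gives the even part of the metaplectic representation.

\subsection{The super setting}

The TKK algebra of the Jordan superalgebra $JOSP(m|2n)$ is $\mf{spo}(2m|2n,2n)$. Claerebout \cite{Cl} found two characters that lead to minimal representations, $\lambda=-\frac12$ and $\lambda=1$. His main results \cite[Theorems 7.2, 7.18 and 8.6]{Cl} concern $\lambda=-\frac12$. They say that the Schr\"odinger model $W_\lambda$ and the Fock model $F_\lambda$ integrate to superunitary representations of $\Mp(2m|2n,2n)$, and that a superunitary Segal-Bargmann transform intertwines them. Here and below, superunitarity is meant in the sense of de Goursac and Michel \cite{dGM}, which allows indefinite forms.

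The case $\lambda=1$ is left open in \cite[Section 9]{Cl}. So is its relation with the minimal representation of $\mf{osp}(p,q|2m)$ constructed by Barbier and Frahm \cite{BF}. The introductions of \cite{BF}, \cite{BCl2} and \cite{Cl} all suggest that the latter representation is not superunitary.

\subsection{Relation to other works}

The polynomial realisations that we use are due to Barbier and Coulembier \cite{BCo}. That the Cayley transform yields an algebraic intertwiner between the two models is part of the general approach of Barbier and Claerebout \cite{BCl2}. In \cite{BCl1} these authors prove by direct computation that a Fock model of $D(2,1;\alpha)$ is superunitary for $\alpha<0$.

Alldridge \cite{Al} proved that Harish-Chandra supermodules have smooth Fr\'echet globalisations. From that work we take the idea of reducing to the even part by coinduction. Superunitarity requires in addition a Hilbert norm that is self-dual for the invariant form. We obtain it by the usual passage from a Gram operator to a Krein space. The estimate \eqref{Eq_interp} is a form of the Heinz inequality, and we use it as in the theory of symmetrisable operators of Krein and Lax \cite{La}.

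The case $\lambda=-k/2$ rests on Howe duality with $O(k)$, see \cite{Ho,CZ}. For $m=0$, the module of Section \ref{S_other} is the minimal representation of $O(p,q)$, viewed as a lift of the trivial representation of $SL(2,\R)$ \cite{ZH,Ha}. Its invariant form goes back to \cite{BZ}.

\subsection{Main results}

Put $M=m-2n$. We prove the following.
\begin{itemize}
\item Theorem \ref{Th_main} settles the whole range of characters. The models $W_\lambda$ and $F_\lambda$ integrate to superunitary representations of the simply connected supergroup if and only if
\[
\lambda\in\R\ \text{ and }\ n\leq1,\qquad\text{or}\qquad \lambda\in-\tfrac12\N .
\]
In all these cases the Segal-Bargmann transform is a superunitary equivalence.
\item Theorem \ref{Th_criterion} applies to every Lie supergroup with connected reductive even part. A Harish-Chandra supermodule integrates to a superunitary representation if and only if it has an invariant super-inner product.
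\item Theorems \ref{Th_L} and \ref{Th_lambda1} deal with $\lambda=1$ and $n\geq2$, where $W_1$ and $F_1$ do not integrate. We construct another module $W_1^\sharp$ of functions on the minimal orbit. It is simple and superunitary if $M\leq-3$. If $M\geq-2$, it has a unique simple submodule, which is superunitary and has finite non-zero codimension.
\item Corollary \ref{Cor_BF} shows that the representation of \cite{BF} is superunitary in the range where \cite{BF} provides a Harish-Chandra supermodule with an invariant form. It also identifies this representation with $W_1^\sharp$ for $M\leq-4$.
\end{itemize}
Thus both characters singled out in \cite{Cl} give superunitary minimal representations for all $m,n\geq1$. We do not compare the case $\lambda=1$ with the module of \cite{BF} when $M\geq-3$.

\subsection{Structure of the paper}

Section \ref{S_prelim} collects definitions and the results that we take from \cite{Cl}. In Section \ref{S_criterion} we prove the general criterion. Section \ref{S_models} introduces the two models and the Segal-Bargmann transform for arbitrary $\lambda$, and Section \ref{S_integration} decides when they integrate. Section \ref{S_other} treats the other minimal representation.

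\subsection{Notations and conventions}

Lie superalgebras are real and their modules are complex. We write $\N=\{0,1,2,\ldots\}$ and $\imath=\sqrt{-1}$. Sesquilinear forms are linear in the first argument. The parity of a homogeneous vector $v$ is $|v|$, and $\varepsilon$ is the operator $v\mapsto(-1)^{|v|}v$. A bar over a superpolynomial conjugates its coefficients.

\section{Preliminaries}\label{S_prelim}

\subsection{Superunitary representations}

A \textbf{super-inner product} is a non-degenerate sesquilinear form, even or odd, such that $\overline{\ip{w,v}}=(-1)^{|v||w|}\ip{v,w}$. A sesquilinear form on a $\g$-module is \textbf{invariant} if $\ip{Xv,w}=-(-1)^{|X||v|}\ip{v,Xw}$ for all $X\in\g$. The next definition is from \cite{dGM}, in the form used in \cite{Cl}.

\begin{Def}
A \textbf{Hilbert superspace} is a supervector space $\Hs$ with a super-inner product that admits a \textbf{fundamental symmetry}. This is an operator $S$ preserving $\ip{\cdot\,,\cdot}$, with $S^4=1$, such that $\ip{v,Sw}$ is a complete positive definite inner product. An even, bounded, invertible operator preserving the super-inner products is \textbf{superunitary}.

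A \textbf{superunitary representation} of a Lie supergroup $(G_0,\g)$ is a triple $(\Hs,\pi_0,d\pi)$. Here $\pi_0$ is a strongly continuous representation of $G_0$ by superunitary operators on $\Hs$, and $d\pi$ is a representation of $\g$ on the smooth vectors $\Hs^\infty$ which extends the derivative of $\pi_0$. The form must be invariant under $d\pi$, and $\pi_0(g)d\pi(X)\pi_0(g)^{-1}=d\pi(\Ad(g)X)$.
\end{Def}

We say that a $\g$-module \textbf{integrates} to this representation if it is isomorphic to a submodule of $\Hs^\infty$ which is dense in $\Hs$.

\subsection{Harish-Chandra supermodules}

Let $G_0$ be connected, and either real reductive in the sense of \cite{Wa} or semisimple with arbitrary centre. Let $K$ be the connected subgroup belonging to a Cartan decomposition, with Lie algebra $\mf k$. It is compact in the first case.

\begin{Def}
A \textbf{Harish-Chandra supermodule} is a finitely generated $\g$-supermodule $V$ with a compatible action of $K$ such that $V=\bigoplus_\tau V_\tau$. Here $\tau$ runs over the finite-dimensional irreducible unitary representations of $K$, and each isotypic component $V_\tau$ is finite-dimensional.
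\end{Def}

Let $Q$ be a minimal parabolic subgroup of $G_0$, and $\xi$ a finite-dimensional representation of $Q$ which is unitary on $Q\cap K$. We write $I(\xi)$ for the $K$-finite vectors of the induced representation. They are real analytic sections of a Hermitian bundle on the compact manifold $Q\backslash G_0$. We will use Casselman's theorem \cite[Section 4.2]{Wa}: if $G_0$ is real reductive, then every finitely generated admissible $(\g_{\bar0},K)$-module embeds in some $I(\xi)$.

\subsection{The polynomial realisations}\label{SS_pol}

Let $J=JOSP(m|2n)$, with $m\geq1$ or $n\geq2$. It is spanned by elements $\ell_{ij}=(-1)^{|i||j|}\ell_{ji}$, and its unit is $e$. We have
\[
\mf{spo}(2m|2n,2n)=J^-\oplus\mf{istr}(J)\oplus J^+,\qquad \mf{istr}(J)=\{L_a: a\in J\}\oplus\Inn(J)\cong\mf{gl}(m|2n),
\]
and $(e^+,2L_e,e^-)$ is an $\mf{sl}(2)$-triple. Let $\mc P$ be the algebra of superpolynomials in the $\ell_{ij}$, so that each $a\in J$ is a linear polynomial. Let $\E$ be the Euler operator.

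For $\lambda\in\C$ there is a representation $\pil$ by differential operators with polynomial coefficients, see \cite{BCo} and \cite[Section 3]{Cl}. It has the following properties.
\begin{itemize}
\item $\pil(a^-)=-2\imath a$ and $\pil(a^+)=-\frac\imath2\B(a)$. The Bessel operators $\B(a)$ supercommute and lower the degree by one. They have real coefficients if $\lambda$ is real.
\item Each $X\in\mf{istr}(J)$ acts as a linear vector field plus the constant $\lambda\chi(X)$, where $\chi$ is a fixed non-zero real character. In particular, $\pil(2L_e)=\lambda M-2\E$.
\end{itemize}
Hence $\mc P$ is the module induced from the character $\lambda\chi$ of $\mf{istr}(J)\oplus J^+$.

Let $c=\exp(\frac\imath2\ad e^-)\exp(\imath\ad e^+)$ be the Cayley transform and put $\rol=\pil\circ c$. Let $\mf k_c$ be spanned by $\Inn(J)$ and the elements $a^+-a^-$. Let $\mf p^\mp$ be the complex span of the elements $Z_a^\mp=\frac\imath2(a^++a^-)\pm L_a$. By \cite[Proposition 3.8]{Cl}, $c$ fixes $\Inn(J)$ and
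\begin{equation}\label{Eq_rho}
\rol(Z_a^-)=a,\qquad \rol(Z^+_a)=\B(a),\qquad \rol(a^+-a^-)=-\imath\,\pil(2L_a).
\end{equation}
If $n\leq1$, we may take $\mf k\subseteq\mf k_c$ \cite[Section 3.4]{Cl}.

\subsection{The metaplectic representation}\label{SS_meta}

Let $\beta$ be the standard supersymmetric form on $\R^{m|2n}$. We normalise derivatives by $\partial_ix_j=\beta_{ij}$ and put $R^2=\sum\beta^{ij}x_ix_j$ and $\Delta=\sum\beta^{ij}\partial_i\partial_j$. Then $\partial_iR^2=2x_i$ and $[\Delta,R^2]=4\E+2M$. The \textbf{Fischer product} $\ip{f,g}_{\mc F}=(f(\partial)\bar g)(0)$ is a super-inner product on $\mc P(\C^{m|2n})$, for which $z_i$ and $\partial_i$ are each other's superadjoints.

The metaplectic representation is determined by $d\tilde\pi(\ell_{ij}^-)=-2\imath x_ix_j$ and $d\tilde\pi(\ell_{ij}^+)=-\frac\imath2\partial_i\partial_j$. Under it, $\mf{istr}(J)$ acts on the constant $1$ by $-\frac12\chi$. Put $d\tilde\rho=d\tilde\pi\circ c$. By \cite[Theorems 7.2, 7.18 and 8.6]{Cl}, the modules $\mc P(\R^{m|2n})\exp(-R^2)$ and $\mc P(\C^{m|2n})$ integrate to superunitary representations of $\Mp(2m|2n,2n)$ on
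\[
L^2(\R^{m|2n})=L^2(\R^m)\otimes\Lambda(\R^{2n})\quad\text{and}\quad\mc F(\C^{m|2n}).
\]
They are intertwined by a superunitary integral transform $\SB$ with $\SB(\exp(-R^2))=1$.

\section{A criterion for superunitarity}\label{S_criterion}

In this section $\g$ is an arbitrary finite-dimensional Lie superalgebra. Consider the following condition on a Harish-Chandra supermodule $V$.
\begin{itemize}
\item[(E)] There is a $(\g_{\bar0},K)$-morphism $f:V\to I(\xi)$ whose kernel contains no non-zero $\g$-submodule.
\end{itemize}
Since $V$ is finitely generated over $U(\g_{\bar0})$, Casselman's theorem shows that (E) always holds for real reductive $G_0$. It has to be checked only when the centre is infinite.

\begin{theorem}\label{Th_criterion}
Let $V$ be a Harish-Chandra supermodule. Suppose that $G_0$ is real reductive or, more generally, that {\rm(E)} holds. Then $V$ integrates to a superunitary representation if and only if it has an invariant super-inner product.

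More precisely, every invariant super-inner product on $V$ extends to a Hilbert superspace $\Hs$ which carries a superunitary representation and has $V$ as its space of $K$-finite vectors.
\end{theorem}

We first construct a Hilbert norm for which $G_0$ acts continuously. We then replace it by the geometric mean of this norm and its dual norm.

\subsection{An auxiliary norm}

Put $D=1-\sum Y_i^2$, where $(Y_i)$ is an orthonormal basis of $\mf k$ for an invariant inner product. It acts on $\tau$ by a scalar $d_\tau\geq1$. Let $\nu$ be a finite-dimensional unitary representation of $K$. By highest weight theory and the triangle inequality,
\begin{equation}\label{Eq_band}
\nu\otimes\tau\text{ has at most }\dim\nu\text{ irreducible summands }\sigma,\text{ and }d_\sigma\leq C_\nu d_\tau\text{ for each}.
\end{equation}
The roles of $\sigma$ and $\tau$ can be exchanged by passing to $\nu^*$. We write $\pr_\tau$ for the projection onto $V_\tau$, and $T_{\sigma\tau}=\pr_\sigma T\pr_\tau$ for the blocks of an operator $T$.

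\begin{lemma}\label{Lem_norm}
If {\rm(E)} holds, then $V$ has a $K$-invariant positive definite inner product $(\cdot\,,\cdot)_0$, with $V_{\bar0}\perp V_{\bar1}$, such that the following hold.
\begin{itemize}
\item[(1)] The completion carries a continuous representation $\pi$ of $G_0$ by even operators. The elements of $V$ are smooth vectors with real analytic matrix coefficients, and $\pi$ induces the given action of $\g_{\bar0}$ on $V$.
\item[(2)] For each $X\in\g$ there are constants $C,k$ with $\|X_{\sigma\tau}\|_0\leq Cd_\tau^k$ for all $\sigma,\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mc N\subset U(\g)$ be the image of $\Lambda(\g_{\bar1})$ under supersymmetrisation. It is finite-dimensional and stable under $\Ad(G_0)$, and $U(\g)=U(\g_{\bar0})\mc N$. Define a $(\g_{\bar0},K)$-morphism
\[
\iota:V\to\Hom(\mc N,I(\xi)),\qquad \iota(v)(u)=f(uv).
\]
If $v$ is homogeneous and $\iota(v)=0$, then $f(U(\g)v)=0$, so $v=0$. Give $I(\xi)$ the $L^2$-norm and $\mc N$ a $K$-invariant Hilbert norm, and put $\|v\|_0^2=\|\iota(v_{\bar0})\|^2+\|\iota(v_{\bar1})\|^2$.

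The group $G_0$ acts continuously on the completion of $\mc N^*\otimes I(\xi)$. The $K$-finite vectors are smooth and have analytic matrix coefficients, because they are analytic sections over a compact manifold. As $G_0$ is connected, the closure of a $(\g_{\bar0},K)$-submodule is therefore $G_0$-invariant. This proves (1).

Let $(u_j)$ be a basis of $\mc N$ and write $u_iX=\sum_ja_{ij}u_j$ with $a_{ij}\in U(\g_{\bar0})$. Then $\iota(Xv)(u_i)=\sum_ja_{ij}f(u_jv)$. The $a_{ij}$ act on $I(\xi)$ as differential operators, and $D$ acts as an elliptic operator. Hence $\|a_{ij}\phi\|\leq C\|D^k\phi\|$ for some $C,k$. If $v\in V_\tau$, then $f(u_jv)$ involves only $K$-types of $\mc N\otimes\tau$. Now (2) follows from \eqref{Eq_band}.
\end{proof}

\subsection{Proof of Theorem \ref{Th_criterion}}

A continuous non-degenerate form remains non-degenerate on a dense subspace, so the condition is necessary. Conversely, let $\ip{\cdot\,,\cdot}$ be an invariant super-inner product on $V$. Distinct components $V_\tau$ are orthogonal for it.

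\medskip\noindent{\bf Step 1. The Hilbert superspace.}
Define $A$ by $\ip{v,w}=(Av,w)_0$. It is invertible on each $V_\tau$. If the form is even, then $A$ is even, selfadjoint on $V_{\bar0}$ and skew-adjoint on $V_{\bar1}$. If the form is odd, then $A$ is odd and selfadjoint. In both cases the polar decomposition on each $V_\tau$ gives $A=SB=BS$, where $B$ is even and positive, $S$ is unitary and $S^4=1$.

Let $\Hs$ be the completion of $V$ for $(v,w)=(Bv,w)_0$, and denote its norm by $\|\cdot\|$. The operator $S$ is unitary for this inner product too, and $\ip{v,w}=(Sv,w)$. So the form extends to $\Hs$, is preserved by $S$, and satisfies $\ip{v,Sw}=(v,w)$. Thus $\Hs$ is a Hilbert superspace.

\medskip\noindent{\bf Step 2. An estimate.}
Let $V_\Sigma$ be a finite sum of components $V_\tau$. Let $T,T'$ be operators on $V_\Sigma$ with $\ip{Tv,w}=\ip{\varepsilon^jv,T'w}$, where $j\in\{0,1\}$. We claim that
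\begin{equation}\label{Eq_interp}
\|T\|^2\leq\|T\|_0\,\|T'\|_0 .
\end{equation}
Take adjoints with respect to $(\cdot\,,\cdot)_0$. The hypothesis says $AT=T'^*A\varepsilon^j$. Hence $BTB^{-1}=S^{-1}T'^*S\varepsilon^j$, and $\|BTB^{-1}\|_0=\|T'\|_0$. The adjoint of $T$ for the new inner product is $B^{-1}T^*B=(BTB^{-1})^*$. Therefore $\|T\|^2$ is the spectral radius of $(BTB^{-1})^*T$, which is at most $\|T'\|_0\|T\|_0$.

\medskip\noindent{\bf Step 3. The action of $G_0$.}
For $v\in V_\tau$ and $w\in V_\sigma$ we have
\begin{equation}\label{Eq_blocks}
\ip{\pi(g)_{\sigma\tau}v,w}=\ip{v,\pi(g^{-1})_{\tau\sigma}w}.
\end{equation}
Indeed, both sides are analytic in $g$, and by invariance they have the same Taylor series at the identity. Apply \eqref{Eq_interp} to the compressions of $\pi(g)$ and $\pi(g^{-1})$ to $V_\Sigma$. The resulting bound does not depend on $\Sigma$. So the blocks $\pi(g)_{\sigma\tau}$ define a bounded even operator $\pi_0(g)$ on $\Hs$, with
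\[
\|\pi_0(g)\|^2\leq\|\pi(g)\|_0\,\|\pi(g^{-1})\|_0 .
\]
The $(\sigma,\tau)$-block of $\pi_0(g)\pi_0(h)$ is the sum $\sum_\nu\pi(g)_{\sigma\nu}\pi(h)_{\nu\tau}$ in the finite-dimensional space $\Hom(V_\tau,V_\sigma)$. The same sum computes the block of $\pi(g)\pi(h)=\pi(gh)$. Thus $\pi_0$ is a representation, and it preserves the form by \eqref{Eq_blocks}.

The representation $\pi_0$ is locally bounded, and its matrix coefficients on $V\times V$ are continuous. So it is weakly continuous, and hence strongly continuous, since $G_0$ is locally compact. Its space of $K$-finite vectors is $V$. For $Y\in\g_{\bar0}$ and $v\in V$ we have
\[
\pi_0(\exp tY)v-v=\int_0^t\pi_0(\exp sY)Yv\,ds,
\]
because after applying any $\pr_\sigma$ this is the corresponding identity for $\pi$. So the generator of $\pi_0(\exp tY)$ extends the action of $Y$ on $V$.

\medskip\noindent{\bf Step 4. The action of $\g$.}
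For homogeneous $X\in\g$, apply \eqref{Eq_interp} with $T=X_{\sigma\tau}$, $T'=-X_{\tau\sigma}$ and $j=|X|$. Lemma \ref{Lem_norm}(2) and \eqref{Eq_band} give $\|X_{\sigma\tau}\|\leq Cd_\tau^k$. By \eqref{Eq_band}, each row and each column of $X$ has at most $\dim\g$ non-zero blocks. It follows that
\[
\|D^sXv\|\leq C_s\|D^{s+k}v\|\qquad(v\in V,\ s\in\N).
\]
Let $\mc S\subseteq\Hs$ be the completion of $V$ for the norms $\|D^sv\|$. The action of $\g$ extends continuously to $\mc S$, and the form remains invariant.

We have $\Hs^\infty\subseteq\mc S$, since $D\in U(\mf k)$. Conversely, the generators of $\pi_0$ are closed operators. So they are defined on $\mc S$ and agree there with the extended action, which preserves $\mc S$. Hence $\mc S=\Hs^\infty$ as Fr\'echet spaces. Finally, for $v\in\Hs^\infty$ and $Y\in\g_{\bar0}$, the map
\[
t\mapsto\pi_0(\exp(-tY))\,(\Ad(\exp tY)X)\,\pi_0(\exp tY)v
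\]
has derivative zero. As $G_0$ is connected, $\pi_0(g)X\pi_0(g)^{-1}=\Ad(g)X$ for all $g$. \qed

\section{The Segal-Bargmann transform for an arbitrary character}\label{S_models}

In this section and the next, $\g=\mf{spo}(2m|2n,2n)$.

\subsection{The Schr\"odinger model $W_\lambda$ and Fock model $F_\lambda$}

The representations $\pil$ and $\rol$ have the same submodules in $\mc P$. Submodules are stable under $\E$, so elements of proper submodules have no constant term. Hence there is a largest proper submodule $\mc I_\lambda$. Since $2e=\pil(\imath e^-)$, we have
\begin{equation}\label{Eq_conj}
\exp(2e)\,\pil(X)\exp(-2e)=\pil(\exp(\imath\ad e^-)X).
\end{equation}
Thus $\pil$ preserves $\mc P\exp(-2e)$ and $\mc I_\lambda\exp(-2e)$.

\begin{Def}
The \textbf{Fock model} is $F_\lambda=\mc P/\mc I_\lambda$ with the action $\rol$. The \textbf{Schr\"odinger model} is $W_\lambda=\mc P\exp(-2e)/\mc I_\lambda\exp(-2e)$ with the action $\pil$.
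\end{Def}

\begin{Prop}\label{Prop_BF}
Let $\lambda\in\R$. The Bessel-Fischer product $\ip{f,g}_{\mc B}=(f(\B)\bar g)(0)$ is the only $\rol$-invariant form on $\mc P$ with $\ip{1,1}=1$. Its radical is $\mc I_\lambda$, and it induces a super-inner product on $F_\lambda$.
\end{Prop}

\begin{proof}
Let $\dagger$ be the antilinear involution of $U(\g_\C)$ with $X^\dagger=-X$ for $X\in\g$ and $(uw)^\dagger=(-1)^{|u||w|}w^\dagger u^\dagger$. It exchanges $Z_a^-$ and $Z_a^+$. Put $\phi(u)=(\rol(u)1)(0)$. In the $\dagger$-stable decomposition
\[
U(\g_\C)=U(\mf k_{c,\C})\oplus\big(\mf p^-U(\g_\C)+U(\g_\C)\mf p^+\big),
\]
the functional $\phi$ vanishes on the second summand. On the first it is a character, which is imaginary on $\mf k_c$ by \eqref{Eq_rho}. So $\phi(u^\dagger)=\overline{\phi(u)}$. Therefore
\[
\ip{\rol(u)1,\rol(w)1}=(-1)^{|u||w|}\phi(w^\dagger u)
\]
is a well-defined, superhermitian and invariant form with $\ip{1,1}=1$.

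Any invariant form satisfies $\ip{af,g}=(-1)^{|a||f|}\ip{f,\B(a)g}$, and the same with $a$ and $\B(a)$ exchanged. If $\ip{1,1}=1$, this gives first $\ip{1,g}=\bar g(0)$ and then $\ip{f,g}=\ip{f,g}_{\mc B}$. The radical is a proper submodule. It contains $\mc I_\lambda$, because $\mc I_\lambda$ is a submodule orthogonal to the generator $1$.
\end{proof}

\begin{Rem}
For $\lambda\in\{-\frac12,1\}$, the models in \cite{Cl} are defined by explicit quadratic ideals. They agree with ours by the non-degeneracy proved in \cite[Proposition 6.11]{Cl}. In particular $F_{-1/2}$ is always simple. The assertion in \cite[Theorem 5.4]{Cl} that it is reducible for $M\in-2\N$ is incorrect: products of the operators $\partial_i\partial_j$ take any non-zero homogeneous polynomial of even degree to a non-zero constant.
\end{Rem}

\subsection{Definition and properties of the transform}

Let $\delta$ be the dilation $(\delta f)(z)=f(z/4)$ of $\mc P$.

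\begin{Def}
For $f\in\mc P$, the \textbf{Segal-Bargmann transform} and the functional $\int_\lambda$ are given by
\[
\SB_\lambda(f\exp(-2e))=\delta\exp(\tfrac14\B(e))f,\qquad \int_\lambda f\exp(-4e)=\big(\exp(\tfrac14\B(e))f\big)(0).
\]
For real $\lambda$, the \textbf{Schr\"odinger product} on $W_\lambda$ is $\ip{f,g}_W=\int_\lambda f\bar g$.
\end{Def}

For $\lambda=-k/2$, we will see in Proposition \ref{Prop_folding} that $\int_\lambda$ is a Berezin integral.

\begin{theorem}\label{Th_SB}
For every $\lambda\in\C$, the map $\SB_\lambda:W_\lambda\to F_\lambda$ is an isomorphism of $\g$-modules. For real $\lambda$ we have $\ip{\SB_\lambda f,\SB_\lambda g}_{\mc B}=\ip{f,g}_W$, and
\[
\SB_\lambda f(z)=\exp(-e(z))\sum_\alpha\Big(\int_\lambda f(x)\,\overline{q_\alpha}(4x)\exp(-2e(x))\Big)q^\alpha(z)
\]
as formal power series modulo $\mc I_\lambda$. Here $(q_\alpha)$ and $(q^\alpha)$ are homogeneous bases of $F_\lambda$ with $\ip{q^\alpha,q_{\alpha'}}_{\mc B}=\delta_{\alpha\alpha'}$.
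\end{theorem}

\begin{proof}
The operators $\delta$ and $\exp(\frac14\B(e))$ are bijective on $\mc P$ and on $\mc I_\lambda$, so $\SB_\lambda$ is bijective. Integrate the adjoint action of $(e^+,2L_e,e^-)$ to $SL(2,\C)$, with $e^+$ upper triangular. Conjugation by $\delta$ multiplies $\B(a)$ by $4$ and $a$ by $\frac14$. Also $\frac14\B(e)=\pil(\frac\imath2e^+)$. Together with \eqref{Eq_conj}, this shows that conjugation by $\SB_\lambda$ twists $\pil$ by
\[
\begin{pmatrix}2&0\\0&\frac12\end{pmatrix}
\begin{pmatrix}1&\frac\imath2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \imath&1\end{pmatrix}
=\begin{pmatrix}1&\imath\\ \frac\imath2&\frac12\end{pmatrix}
=\begin{pmatrix}1&0\\ \frac\imath2&1\end{pmatrix}
\begin{pmatrix}1&\imath\\0&1\end{pmatrix}.
\]
The last product acts as $c$. This is the intertwining property.

Let $\lambda$ be real and pull the Bessel-Fischer product back to $W_\lambda$. Invariance under $J^-$ says that multiplication by $a\in J$ is supersymmetric. So for $f,g\in\mc P$,
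\[
\ip{f\exp(-2e),g\exp(-2e)}=\ip{f\bar g\exp(-2e),\exp(-2e)}=\SB_\lambda(f\bar g\exp(-2e))(0).
\]
This equals $\int_\lambda f\bar g\exp(-4e)$. Finally, $\SB_\lambda(q(4x)\exp(-2e))=\exp(\B(e))q$ for $q\in\mc P$. Hence, for $f\in W_\lambda$,
\[
\ip{\exp(e)\SB_\lambda f,q_\alpha}_{\mc B}=\ip{\SB_\lambda f,\exp(\B(e))q_\alpha}_{\mc B}=\ip{f,q_\alpha(4x)\exp(-2e)}_W,
\]
which is the stated expansion.
\end{proof}

\section{Integration to the group level}\label{S_integration}

Let $\widetilde G=(G_0,\g)$ with $G_0$ simply connected.

\begin{theorem}\label{Th_main}
Let $\lambda\in\C$. The modules $W_\lambda$ and $F_\lambda$ integrate to superunitary representations of $\widetilde G$ if and only if either $n\leq1$ and $\lambda\in\R$, or $\lambda\in-\frac12\N$.

In these cases the representations can be chosen such that their super-inner products extend $\ip{\cdot\,,\cdot}_W$ and $\ip{\cdot\,,\cdot}_{\mc B}$, and $\SB_\lambda$ extends to a superunitary equivalence. If moreover $2\lambda\in\Z$, they are representations of $\Mp(2m|2n,2n)$.
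\end{theorem}

We prove this in three steps.

\subsection{The obstruction}

\begin{Prop}\label{Prop_obstruction}
If $F_\lambda$ integrates to a superunitary representation, then $\lambda\in\R$. If also $n\geq2$, then $\lambda\in-\frac12\N$.
\end{Prop}

\begin{proof}
By \eqref{Eq_rho}, some even element of $\mf k_c$ acts on $1$ by $\imath\lambda$. If $\lambda\notin\R$, invariance gives $\ip{1,1}=0$. Also $1\perp\mf p^-F_\lambda$, since $\mf p^+$ kills $1$. So $1$ is orthogonal to the dense subspace $F_\lambda$, which is impossible.

Let $n\geq2$. We use the faithful representation $d\tilde\rho$ to find a compact subalgebra. For $j=1,2$, put $\theta_j=(z_{m+j}+\imath z_{m+n+j})/\sqrt2$. Since $\beta_{m+j,m+n+j}=-1$, the superadjoint of $\theta_j$ is
\[
(\partial_{m+j}-\imath\partial_{m+n+j})/\sqrt2=-\imath\,\partial_{\theta_j}.
\]
Let $Z^-\in\mf p^-$ act as $\theta_1\theta_2$. Then $Z^+=(Z^-)^\dagger\in\mf p^+$ acts as $\partial_{\theta_2}\partial_{\theta_1}$, and $H=[Z^+,Z^-]$ acts as $1-\theta_1\partial_{\theta_1}-\theta_2\partial_{\theta_2}$. So $(Z^+,H,Z^-)$ is an $\mf{sl}(2)$-triple. The elements $Z^+-Z^-$, $\imath(Z^++Z^-)$ and $\imath H$ are real, and they span a copy of $\mf{su}(2)$ in $\g_{\bar0}$.

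The element $H\in\mf k_{c,\C}$ acts on $1\in F_\lambda$ by a scalar proportional to $\lambda$. This scalar is $1$ for $\lambda=-\frac12$, so it is $-2\lambda$. Thus $1$ is a smooth vector of a continuous representation of $SU(2)$, is killed by $Z^+$, and has weight $-2\lambda$. Its projection to some isotypic component is non-zero and has the same properties. Hence $-2\lambda\in\N$.
\end{proof}

The second part of the proof does not use the form. So for $n\geq2$ and $\lambda\notin-\frac12\N$, the module $F_\lambda$ does not occur among the smooth vectors of any Banach representation. This applies in particular to $\lambda=1$.

\subsection{The folding isomorphisms}

For $k\geq1$, view $\R^{km|2kn}$ as $k$ copies of $\R^{m|2n}$, with variables $x_i^{(r)}$. The group $O(k)$ acts on the index $r$. The algebra $\g$ acts through its diagonal embedding in $\mf{spo}(2km|2kn,2kn)$, and the two actions commute. Define an algebra morphism by $\psi_k(\ell_{ij})=\sum_{r=1}^kx_i^{(r)}x_j^{(r)}$, and put $\psi_k(\exp(-2e))=\exp(-R^2)$.

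\begin{Prop}\label{Prop_folding}
Let $\lambda=-k/2$. Through $\psi_k$, the modules $W_\lambda$ and $F_\lambda$ integrate to superunitary representations of $\Mp(2m|2n,2n)$ on
\[
L^2(\R^{km|2kn})^{O(k)}\quad\text{and}\quad\mc F(\C^{km|2kn})^{O(k)}.
\]
The map $\psi_k$ preserves the normalised super-inner products, and $\SB\circ\,\psi_k=\psi_k\circ\SB_\lambda$.
\end{Prop}

\begin{proof}
Under $d\tilde\pi$, the constant $1$ is killed by $J^+$, and $\mf{istr}(J)$ acts on it by $-\frac k2\chi$. Since $\mc P$ is an induced module, $\psi_k$ intertwines $\pil$ with $d\tilde\pi$, and $\rol$ with $d\tilde\rho$. By \eqref{Eq_conj}, it also intertwines the actions on $\mc P\exp(-2e)$.

The first fundamental theorem of invariant theory \cite[Theorem 2]{Ho} says that $\mc P(\C^{km|2kn})^{O(k)}$ is generated by its quadratic elements. So this space is $\psi_k(\mc P)$. The compact group $O(k)$ preserves the Fischer product, which is therefore non-degenerate on $\psi_k(\mc P)$. Its pullback is $\ip{\cdot\,,\cdot}_{\mc B}$ by Proposition \ref{Prop_BF}. Hence $\ker\psi_k=\mc I_\lambda$. The module maps $\SB\circ\,\psi_k$ and $\psi_k\circ\SB_\lambda$ agree on the generator $\exp(-2e)$, so they are equal. By Theorem \ref{Th_SB}, $\psi_k$ then also takes $\ip{\cdot\,,\cdot}_W$ to the normalised $L^2$-product.

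Restrict the representation on $L^2(\R^{km|2kn})$ from Section \ref{SS_meta} to the diagonal subgroup. This is the $k$th tensor power of the metaplectic representation. Its smooth vectors are still the Schwartz functions, because the image of $\mf{sp}(2m,\C)$ contains the Hermite operator of $\R^{km}$. So the restriction is superunitary. Polar decomposition on $\Lambda(\R^{2kn})$, as in Step 1 above, gives a fundamental symmetry commuting with $O(k)$. The $O(k)$-invariants therefore form a superunitary subrepresentation. Averaging over $O(k)$ shows that $\psi_k(W_\lambda)$ is dense in it. Applying $\SB$ gives the statement for $F_\lambda$.
\end{proof}

\subsection{The continuous family}

\begin{Prop}\label{Prop_continuous}
If $n\leq1$ and $\lambda\in\R$, then $W_\lambda$ is a Harish-Chandra supermodule of $\widetilde G$ which satisfies {\rm(E)}.
\end{Prop}

\begin{proof}
We have $\mf k\subseteq\mf k_c$, and $K$ is simply connected. Under $\rol$, the polynomials of degree $d$ form the tensor product of $S^d(\mf p^-)$ with a unitary character of $K$. The element $e^+-e^-$ is central in $\mf k_c$, so it lies in the self-normalising subalgebra $\mf k$. Its eigenvalues separate the degrees. Hence $W_\lambda\cong F_\lambda$ is a Harish-Chandra supermodule.

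The even part of $J^-\oplus\mf{istr}(J)$ is a parabolic subalgebra of $\g_{\bar0}$. Choose $Q$ such that its Lie algebra $\mf q$ lies in this subalgebra. Evaluation at $0$ is a non-zero functional on $W_\lambda$. By Section \ref{SS_pol}, it is an eigenvector for $\mf q$.

The kernel $Z$ of the action of $G_0$ on $\g$ acts on $W_\lambda$ by scalars, and $(Q\cap K)/Z$ has finitely many components. So the $(Q\cap K)$-translates of our functional span a finite-dimensional $(\mf q,Q\cap K)$-module. Its dual $\xi$ integrates to $Q$, and we have a surjective $(\mf q,Q\cap K)$-map $r:W_\lambda\to\xi$. In particular, $\xi$ is unitarisable on $Q\cap K$. Frobenius reciprocity gives a non-zero morphism $f:W_\lambda\to I(\xi)$, with $f(v)(k)=r(kv)$ for $k\in K$. Since $W_\lambda$ is simple, (E) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}]
Necessity is Proposition \ref{Prop_obstruction}. For $\lambda=0$ the modules are trivial, and the other $\lambda\in-\frac12\N$ are covered by Proposition \ref{Prop_folding}. For $n\leq1$ and real $\lambda$, Theorem \ref{Th_SB} and Proposition \ref{Prop_continuous} allow us to apply Theorem \ref{Th_criterion} to $W_\lambda$. We then transport the fundamental symmetry to $F_\lambda$ by $\SB_\lambda$.

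It remains to treat the descent for $n\leq1$. The kernel of the covering of $\Mp(2m|2n,2n)$ lies in $Z$. It acts on $F_\lambda$ through the character by which $K$ acts on $1$. For $2\lambda\in\Z$, this character is an integer power of the one for $\lambda=-\frac12$, which is trivial on that kernel.
\end{proof}

\section{The other minimal representation}\label{S_other}

For $n\leq1$, the character $\lambda=1$ is covered by Theorem \ref{Th_main}. For $n\geq2$, Proposition \ref{Prop_obstruction} shows that the generator $\exp(-2e)$ has to be replaced. We first construct the right module, for general signature.

\subsection{A model on spherical harmonics}

Let $p,q\geq3$ with $p+q$ even, and put $p'=p-2m$. Let $x_i$ and $y_r$ be the variables of $\R^{p|2m}$ and $\R^q$. Realise $\g=\mf{osp}(p,q|2m)$ as the linear vector fields that kill $R_x^2-R_y^2$, and let $G_0=SO^\circ(p,q)\times Sp(2m,\R)$. We have $\g=\mf l\oplus\mf r$, where $\mf l=\mf{osp}(p|2m)\oplus\mf{so}(q)$ and $\mf r$ is spanned by $Y_{ir}=-x_i\partial_r-y_r\partial_i$.

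The operators $R_x^2-R_y^2$ and $\Delta_x-\Delta_y$ generate a Lie algebra $\mf s\cong\mf{sl}(2,\C)$ which commutes with $\g$. Put
\[
\Omega=\mc P(\R^{p+q|2m})\exp(-R_x^2-R_y^2),\qquad\Theta=\Omega/\mf s\Omega .
\]
The transform $\SB$ identifies $\Omega$ with the polynomials in variables $z_i,w_r$. It replaces $2x_i$ by $z_i+\partial_i$ and $\partial_i$ by $\partial_i-z_i$, and likewise for $y_r$. Then $\mf l$ still acts by the same vector fields, $Y_{ir}$ acts by $z_iw_r-\partial_i\partial_r$, and $\mf s$ is spanned by
\[
\Delta_z-R_w^2,\qquad\Delta_w-R_z^2,\qquad\E_z+\tfrac{p'}2-\E_w-\tfrac q2 .
\]
Let $V$ be the $\g$-module of $SO(q)$-finite formal power series killed by $\mf s$. We write $\mc H_a$ for the harmonic polynomials of degree $a$.

\begin{lemma}\label{Lem_V}
As an $\mf l$-module,
\begin{equation}\label{Eq_types}
V=\bigoplus_\kappa V_\kappa,\qquad V_\kappa=\mc H_a(\C^{p|2m})\otimes\mc H_b(\C^q),\qquad\kappa=a+\tfrac{p'}2=b+\tfrac q2,
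\end{equation}
where $a,b\in\N$. On $V_\kappa$, put $z_i^+=z_i-\frac{1}{2\kappa-2}R_z^2\partial_i$, and define $w_r^+$ in the same way. Then
\begin{equation}\label{Eq_ladder}
Y_{ir}(f\otimes g)=\frac{\kappa-1}\kappa\,z_i^+f\otimes w_r^+g-\partial_if\otimes\partial_rg .
\end{equation}
The form $\ip{\cdot\,,\cdot}_V=\bigoplus_\kappa(\kappa-1)\ip{\cdot\,,\cdot}_{\mc F}$ is superhermitian and invariant.
\end{lemma}

\begin{proof}
Let $g$ run through a basis of $\mc H_b(\C^q)$, and put $\kappa=b+\frac q2>1$. A series of this $SO(q)$-type is a sum of terms $g\sum_jR_w^{2j}f_j(z)$, and $\mf s$ acts on these terms separately. Such a term is killed by $\Delta_w-R_z^2$ if and only if $4(j+1)(j+\kappa)f_{j+1}=R_z^2f_j$. The other two operators force $f=f_0$ to be harmonic of degree $a=\kappa-\frac{p'}2$. Conversely, such an $f$ satisfies $\Delta_z(R_z^{2j}f)=4j(j+\kappa-1)R_z^{2j-2}f$. So
\[
fg\sum_{j\geq0}\frac{(R_z^2R_w^2)^j}{4^j\,j!\,\kappa(\kappa+1)\cdots(\kappa+j-1)}
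\]
is killed by $\mf s$. We denote this series by $f\otimes g$. This proves \eqref{Eq_types}.

An element of $V$ is determined by its class modulo $R_w^2$. Modulo $R^2_w$ we find
\[
Y_{ir}(f\otimes g)\equiv z_if\,w_rg-\partial_if\,\partial_rg-\frac1{2\kappa}(2z_if+R_z^2\partial_if)\,w_rg .
\]
The polynomials $z_i^+f$ and $w_r^+g\equiv w_rg$ are harmonic, so this is \eqref{Eq_ladder}.

The Fischer product is $\mf l$-invariant, and multiples of $R^2$ are orthogonal to harmonic polynomials. Hence, for $v\in V_\kappa$ and $v'\in V_{\kappa+1}$,
\[
\ip{Y_{ir}v,v'}_V=(\kappa-1)(-1)^{|i||v|}\ip{v,\partial_i\partial_rv'}_{\mc F}=-(-1)^{|i||v|}\ip{v,Y_{ir}v'}_V .
\]
The remaining case follows because the form is superhermitian.
\end{proof}

The radical of the Fischer product on $\mc H_a(\C^{p|2m})$ consists of the harmonic multiples of $R^2$. We use two facts from \cite[Section 5]{Co}. First, this radical is non-zero exactly when $p'\in-2\N$ and $2-\frac{p'}2\leq a\leq2-p'$. Second, the quotient by it is the simple $\mf{osp}(p|2m)$-module with highest weight $a\epsilon_1$.

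So the radical of $V$ is finite-dimensional. Let $\mc L=\bigoplus_\kappa\mc L_\kappa$ be the quotient of $V$ by its radical. Put $\zeta=z_1+\imath z_2$ and $\eta=w_1+\imath w_2$. Then $\mc L_\kappa$ is a simple $\mf l$-module with highest weight vector $\zeta^a\otimes\eta^b$. We extend the notation $Y_{ir}$ bilinearly, so that $Y_{\zeta\eta}\in\mf r_\C$.

\begin{theorem}\label{Th_L}
For all $m\geq0$ and $p,q\geq3$ with $p+q$ even, $\mc L$ is a simple Harish-Chandra supermodule, and it integrates to a superunitary representation. It is the unique simple submodule of $\Theta$, and its codimension is the dimension of the radical of $V$.
\end{theorem}

\begin{proof}
The $\mc L_\kappa$ are finite-dimensional and have distinct $SO(q)$-types. So every submodule is a sum of some of them. By \eqref{Eq_ladder},
\[
Y_{\zeta\eta}(\zeta^a\otimes\eta^b)=\tfrac{\kappa-1}\kappa\,\zeta^{a+1}\otimes\eta^{b+1}\neq0 .
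\]
Thus $\mf r$ connects $\mc L_\kappa$ to $\mc L_{\kappa+1}$. By invariance of the form, it also connects $\mc L_{\kappa+1}$ to $\mc L_\kappa$. So $\mc L$ is a simple Harish-Chandra supermodule, and Theorem \ref{Th_criterion} applies.

The Fischer product identifies the formal power series with the antidual of the polynomials, and $\mf s$ is closed under taking adjoints. So each $SO(q)$-isotypic component of $\Theta$ is the antidual of the corresponding $V_\kappa$. The map $v\mapsto\ip{v,\cdot}_V$ therefore embeds $\mc L$ in $\Theta$, with the stated codimension.

A submodule of $\Theta$ which does not contain $\mc L$ is finite-dimensional. Its annihilator in $V$ is then a submodule containing $V_\kappa$ for all large $\kappa$. The map $\partial_1:\mc H_{a+1}\to\mc H_a$ is onto in both sets of variables. Indeed, it is dual to multiplication by the first variable modulo $R^2$, which is injective because $R^2$ is monic in the second variable. By \eqref{Eq_ladder} and downward induction, the annihilator is all of $V$. So the submodule is zero.
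\end{proof}

\subsection{The Schr\"odinger model for $\lambda=1$}

Now let $p=q=2n\geq4$. Parity transposition identifies $\g$ with $\mf{spo}(2m|2n,2n)$. The TKK grading then comes from a splitting of $\R^{4n|2m}$ into two isotropic subspaces of dimension $(2n|m)$. Choose adapted coordinates $u_i,u_i'$, such that $R_x^2-R_y^2=\sum u_iu_i'$ and $J^-$ consists of combinations of the $u_i\partial_{u'_j}$.

Apply the Fourier transform in $u'$, normalised by $u_i'\mapsto\imath\partial_{v_i}$ and $\partial_{u_i'}\mapsto\imath(-1)^{|u_i|}v_i$. The space $\Omega$ becomes a dense subspace of the Schwartz space in $(u,v)$. The algebra $\mf s$ is now generated by $\sum u_i\partial_{v_i}$ and $\sum v_i\partial_{u_i}$. So it comes from the linear action of $SL(2,\R)$ on the pair $(u,v)$.

In this picture $a^-\in J^-$ acts as multiplication by $-2\imath\psi(a)$, for an $SL(2,\R)$-invariant quadratic polynomial $\psi(a)$. The constant $1$ is killed by $J^+$ and is an eigenvector for $\mf{istr}(J)$. To find the character, let $X\in\mf{gl}(m|2n)$ be the diagonal element which counts, on $J^-$, the occurrences of one odd index $i$. We have $d\tilde\pi(X)=x_i\partial_{x_i}-\frac12$, so $\chi(X)=1$. In the present picture $u_i$ is even, and
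\[
X=u_i\partial_{u_i}-u_i'\partial_{u_i'}\ \mapsto\ u_i\partial_{u_i}+v_i\partial_{v_i}+1 .
\]
The character is therefore $\lambda=1$. So $\psi$ extends to an algebra morphism on $\mc P$ which intertwines $d\pi_1$ with the present action.

Let $U\subset\R^{4n|2m}$ be the open set on which the even parts of $u$ and $v$ are linearly independent. The underlying manifold of $\mc O=U/SL(2,\R)$ is the minimal orbit, which consists of the skew-symmetric matrices $u\wedge v$ of rank two. The action of $\g$ on $C^\infty(\mc O)=C^\infty(U)^{SL(2,\R)}$ thus extends $d\pi_1$ from polynomials to smooth functions on this orbit.

\begin{Def}
For a Schwartz superfunction $f$, put
\[
Tf(u,v)=\int_{SL(2,\R)}f((u,v)g)\,dg,\qquad(u,v)\in U .
\]
We define $W_1^\sharp=T(\Omega)\subset C^\infty(\mc O)$.
\end{Def}

On a compact subset of $U$, the even part of $(u,v)g$ has norm at least $C\|g\|$ with $C>0$. Derivatives and odd variables contribute only polynomial factors in $g$. So the integral converges, and $T$ is a continuous map into $C^\infty(\mc O)$.

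\begin{theorem}\label{Th_lambda1}
Let $n\geq2$. Then $T$ induces an isomorphism $\Theta\cong W_1^\sharp$. In particular, $W_1^\sharp$ has a unique simple submodule $\mc L$, which integrates to a superunitary representation.
\begin{itemize}
\item[(1)] If $M\leq-3$, then $W_1^\sharp=\mc L$.
\item[(2)] If $M\geq-2$, then $W_1^\sharp/\mc L$ is finite-dimensional and non-zero, and $W_1^\sharp$ has no invariant super-inner product.
\end{itemize}
\end{theorem}

\begin{proof}
The map $T$ commutes with $\g$, and it kills $\mf s\Omega$ because $SL(2,\R)$ is unimodular. It is non-zero on a positive Schwartz function of the even variables. By density, $W_1^\sharp\neq0$.

For two even coordinates $u_i,u_j$, multiplication by $u_iv_j-u_jv_i$ preserves $W_1^\sharp$. This operator has no eigenvector in $C^\infty(U)$, since the level sets of the polynomial are nowhere dense. So $W_1^\sharp$ is infinite-dimensional. Every non-zero submodule of $\Theta$ contains $\mc L$ and so has finite codimension. Hence $T$ is injective on $\Theta$.

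In \eqref{Eq_types} we now have $p'=2n-2m$ and $a=b+m$. The radical of $V_\kappa$ is non-zero exactly when $0\leq b\leq M+2$. This gives (1) and the first part of (2). In case (2), an invariant super-inner product would make $\mc L^\perp$ a non-zero finite-dimensional submodule of $\Theta$, which is impossible.
\end{proof}

\subsection{Comparison with the orthosymplectic case}

We return to general $p$ and $q$.

\begin{Prop}\label{Prop_rigid}
Let $q\geq4$. A $\g$-supermodule $V'$ which is isomorphic to $\mc L$ as an $\mf l$-module is isomorphic to $\mc L$ as a $\g$-module, up to a change of parity.
\end{Prop}

\begin{proof}
The $SO(q)$-types show that $\Hom_{\mf l}(\mf r_\C\otimes\mc L_\kappa,\mc L_{\kappa'})=0$ unless $\kappa'=\kappa\pm1$. Let $v_\kappa$ be the highest weight vector of $\mc L_\kappa$. A morphism is determined by its composition with the highest weight coordinate of $\mc L_{\kappa'}$. That composition is determined by its restriction to $\mf r_\C\otimes v_\kappa$, where it is supported on a single weight space of $\mf r_\C$. For $\kappa'=\kappa\pm1$, this weight space is spanned by $Y_{\zeta\eta}$ or by $Y_{\bar\zeta\bar\eta}$. So the two spaces of morphisms are one-dimensional.

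Write $Y=Y^++Y^-$ for the raising and lowering parts of $Y\in\mf r_\C$ on $\mc L$. In $V'$, the element $Y$ then acts on $\mc L_\kappa$ as $s_\kappa Y^++t_\kappa Y^-$, for certain scalars. Put $c_\kappa=s_\kappa t_{\kappa+1}$. The elements $Y_1=Y_{\zeta\eta}$ and $Y_2=Y_{\bar\zeta\eta}$ commute. On $\mc L_\kappa$, with $a,b\geq1$, this gives
\[
c_{\kappa-1}(Y_1^+Y_2^--Y_2^+Y_1^-)+c_\kappa(Y_1^-Y_2^+-Y_2^-Y_1^+)=0 .
\]
The same identity holds with both coefficients equal to $1$, because $\mc L$ is a module. The first bracket maps $\zeta^a\otimes\bar\eta^b$ to a non-zero multiple of $\zeta^a\otimes\eta^+\bar\eta^{b-1}\neq0$. Hence $c_{\kappa-1}=c_\kappa$, so all $c_\kappa$ are equal to one constant $c_*$.

It follows that $[\mf r,\mf r]\subseteq\mf l$ acts on $V'$ as $c_*$ times its action on $\mc L$. These two actions are equal and non-zero, so $c_*=1$. Rescaling the summands now makes all $s_\kappa$ and $t_{\kappa+1}$ equal to $1$.
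\end{proof}

Let $W_{\rm BF}$ be the module of $\mf{osp}(p,q|2m)$ constructed in \cite{BF}, where $p,q\geq2$. Suppose that
\begin{equation}\label{Eq_BF}
p+q\text{ is even},\qquad p-2m-3\notin-2\N,\qquad p+q-2m\geq6 .
\end{equation}
Then $W_{\rm BF}$ is a Harish-Chandra supermodule with an invariant super-inner product \cite[Sections 5 and 8]{BF}. If also $p,q\geq4$ and $p+q-2m\geq8$, then its decomposition under $\mf l$ is \eqref{Eq_types} \cite[Theorem 5.3]{BF}.

\begin{Cor}\label{Cor_BF}
Under the conditions \eqref{Eq_BF}, the module $W_{\rm BF}$ integrates to a superunitary representation. If $p=q=2n$ and $M\leq-4$, then $W_{\rm BF}\cong W_1^\sharp$, up to a change of parity.
\end{Cor}

\begin{proof}
The first statement follows from Theorem \ref{Th_criterion}. In the second, $n\geq2$, the number $p-2m-3$ is odd, and $p+q-2m=-2M\geq8$. The radical of $V$ is zero. So Proposition \ref{Prop_rigid} and Theorem \ref{Th_lambda1} give $W_{\rm BF}\cong\mc L\cong W_1^\sharp$.
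\end{proof}

\end{document}
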